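\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Mixed $A_p$-$A_\infty$ Estimates for Multilinear Calder\'on-Zygmund Operators via Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mixed $A_p$-$A_\infty$ estimate of Li and Sun for $m$-linear Calder\'on-Zygmund operators. After the usual reduction to sparse operators, the proof uses only summation by parts, H\"older's inequality and Doob's inequality. It needs no principal cubes, corona decompositions or testing conditions, and it is the same for every $m$. It also yields the weak type estimate. Moreover, we show that each exponent in the strong type estimate is sharp for all $1<p,p_1,\dots,p_m<\infty$.
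\end{abstract}

\section{Introduction and Main Results}

A basic question about a singular integral is how its weighted norm depends on the weight. This paper concerns the answer given by Li and Sun \cite{LS} for multilinear operators, and our aim is to prove their theorem in a simpler way.

Following \cite{GT}, an $m$-linear operator $T$ is a Calder\'on-Zygmund operator if it is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some $1\le q_i<\infty$ with $1/q=\sum_i1/q_i$, and
\[
T(\vec f)(y_0)=\int_{(\bbR^n)^m}K(y_0,y_1,\dots,y_m)\prod_{i=1}^mf_i(y_i)\,dy_1\cdots dy_m,
\qquad y_0\notin\bigcap_{i=1}^m\operatorname{supp}f_i .
\]
Here, with $D=\sum_{k,l}|y_k-y_l|$ and some $C,\gamma>0$, the kernel satisfies $|K|\le CD^{-mn}$, and it changes by at most $C|h|^\gamma D^{-mn-\gamma}$ when one variable $y_i$ is moved by $h$ with $|h|\le\frac12\max_k|y_i-y_k|$.

The relevant weights are those of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. Let $\vec P=(p_1,\dots,p_m)$ with $1<p_i<\infty$, and let $1/p=\sum_i1/p_i$. For measurable functions $0<w_i<\infty$, put $\sigma_i=w_i^{1-p_i'}$ and $v_{\vec w}=\prod_iw_i^{p/p_i}$. Write $\avg{f}_Q=|Q|^{-1}\int_Qf$. Then $\vec w\in A_{\vec P}$ means that
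\[
[\vec w]_{A_{\vec P}}:=\sup_Q\,\avg{v_{\vec w}}_Q\prod_{i=1}^m\avg{\sigma_i}_Q^{p/p_i'}<\infty,
\]
where $Q$ runs over all cubes. In this case the constant
\[
[w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\]
with $M$ the Hardy-Littlewood maximal operator, is finite for $w=v_{\vec w},\sigma_1,\dots,\sigma_m$.

For $m=1$, mixed estimates are due to Hyt\"onen and P\'erez \cite{HP} and to Hyt\"onen and Lacey \cite{HL}. Li and Sun started from the reduction to sparse operators of Dami\'an, Lerner and P\'erez \cite{DLP}. They estimated these operators by means of level sets, principal cubes and a corona decomposition, writing out the case $m=2$. Hormozi and Li \cite{HoL} and Dami\'an, Hormozi and Li \cite{DHL} used parallel families of principal cubes instead. The shortest earlier proof that we know is that of Zorin-Kranich \cite{ZK}, which covers a larger class of operators. It constructs $m+1$ stopping families, splits the sum according to the smallest stopping cube, and bounds the resulting $L^s$ norms by an inequality of Cascante, Ortega and Verbitsky and a Kolmogorov type estimate. The recent linear strong type estimates of Gon\c calves and Lorist \cite{GL} also rest on stopping times and testing conditions.

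Our proof replaces each weighted average by its running maximum and sums by parts. The product rule then produces $m+1$ terms, each containing the increment of one running maximum. Increments telescope, so that factor costs no $A_\infty$ constant. These $m+1$ terms are exactly the $m+1$ terms of the following theorem.

\begin{Theorem}\label{thm:main}
Let $T$ be an $m$-linear Calder\'on-Zygmund operator, let $1<p,p_1,\dots,p_m<\infty$ with $1/p=\sum_i1/p_i$, and let $\vec w\in A_{\vec P}$. Then
\begin{equation}\label{eq:main}
\begin{split}
\|T(\vec f)\|_{L^p(v_{\vec w})}\le C_{m,n,\vec P,T}\,[\vec w]_{A_{\vec P}}^{1/p}
\bigg(&\prod_{i=1}^m[\sigma_i]_{A_\infty}^{1/p_i}\\
&+[v_{\vec w}]_{A_\infty}^{1/p'}\sum_{j=1}^m\prod_{\substack{1\le i\le m\\ i\ne j}}[\sigma_i]_{A_\infty}^{1/p_i}\bigg)
\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
\end{split}
\end{equation}
The estimate is sharp for every such $\vec P$: if the bound is expanded into $m+1$ products, no exponent in any one of them can be lowered.
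\end{Theorem}

This is \cite[Theorem 1.1]{LS}, where sharpness is stated for $\max_ip_i\le p'/(mp-1)$. The same argument gives the weak type estimate \cite[Theorem 1.2]{LS}.

\begin{Theorem}\label{thm:weak}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\|T(\vec f)\|_{L^{p,\infty}(v_{\vec w})}\le C_{m,n,\vec P,T}\,[\vec w]_{A_{\vec P}}^{1/p}[v_{\vec w}]_{A_\infty}^{1/p'}
\bigg(\sum_{j=1}^m\prod_{\substack{1\le i\le m\\ i\ne j}}[\sigma_i]_{A_\infty}^{1/p_i}\bigg)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
\]
\end{Theorem}

As usual, we prove the estimates for bounded, compactly supported $f_i\in L^{p_i}(w_i)$, and $T$ extends by density. The proofs quote two results: sparse domination, which is also the starting point of \cite{LS}, and Doob's inequality.

\section{Preliminaries}

We begin with these two results. Let $\mathscr D$ be a dyadic grid in $\bbR^n$; in particular, any two of its cubes are nested or disjoint. A family $\cS\subset\mathscr D$ is \emph{sparse} if there are pairwise disjoint measurable sets $E(Q)\subset Q$, $Q\in\cS$, with $|E(Q)|\ge|Q|/2$. Put
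\[
A_{\cS}(\vec f)=\sum_{Q\in\cS}\Big(\prod_{i=1}^m\avg{f_i}_Q\Big)\chi_Q .
\]
For $\mathcal X=L^p(v_{\vec w})$ or $L^{p,\infty}(v_{\vec w})$, and for bounded, compactly supported $f_i$,
\begin{equation}\label{eq:dom}
\|T(\vec f)\|_{\mathcal X}\le C_{m,n,p,T}\sup_{\mathscr D,\cS}\|A_{\cS}(|f_1|,\dots,|f_m|)\|_{\mathcal X},
\end{equation}
with the supremum over all grids and their sparse subfamilies. This was proved for Banach function spaces in \cite{DLP}. The form above follows from Conde-Alonso and Rey \cite[Corollary A.2 and Section 2]{CR}; see also \cite{LN}.

For a locally integrable weight $\sigma>0$, let $\mathbb E_Q^\sigma f=\sigma(Q)^{-1}\int_Qf\sigma$ and $M_\sigma f=\sup_{Q\in\mathscr D}\chi_Q\mathbb E_Q^\sigma|f|$. Doob's inequality states that
\begin{equation}\label{eq:doob}
\|M_\sigma f\|_{L^q(\sigma)}\le q'\|f\|_{L^q(\sigma)},\qquad1<q<\infty .
\end{equation}

For the rest of this section, $\cQ$ is a finite sparse family, and $Q,R$ denote its members. Inclusions $Q\subset R$ allow equality. Let $\widehat Q$ be the smallest member of $\cQ$ that strictly contains $Q$. For a function $h$ on $\cQ$, define
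\[
\Delta h(Q)=h(Q)-h(\widehat Q),
\]
where $h(\widehat Q)$ is read as $0$ if $Q$ is maximal. Since $h(Q)=\sum_{R\supset Q}\Delta h(R)$, any numbers $c_Q$ satisfy the summation by parts formula
\begin{equation}\label{eq:abel}
\sum_Qc_Qh(Q)=\sum_R\Delta h(R)\sum_{Q\subset R}c_Q .
\end{equation}

Summing by parts against a running maximum is a classical device in martingale theory, and the second inequality below is a form of the Carleson embedding theorem. What matters here is that the first inequality has no $A_\infty$ constant.

\begin{Lemma}\label{lm:max}
Let $1<q<\infty$, $0\le f\in L^q(\sigma)$ and $F(Q)=\max_{R\supset Q}\mathbb E_R^\sigma f$. Then $\Delta F\ge0$, and
\begin{align}
\sum_Q\sigma(Q)\big(\Delta F(Q)\big)^q&\le(q')^q\|f\|_{L^q(\sigma)}^q,\label{eq:inc}\\
\sum_Q\sigma(Q)F(Q)^q&\le2[\sigma]_{A_\infty}(q')^q\|f\|_{L^q(\sigma)}^q.\label{eq:car}
\end{align}
\end{Lemma}

\begin{proof}
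Clearly $F(Q)\ge F(\widehat Q)$. The sum $\sum_Q\Delta(F^q)(Q)\chi_Q(x)$ telescopes to the value of $F^q$ at the smallest cube containing $x$, if there is one. It is therefore at most $M_\sigma f(x)^q$, and \eqref{eq:doob} gives
\begin{equation}\label{eq:tel}
\sum_Q\sigma(Q)\Delta(F^q)(Q)\le(q')^q\|f\|_{L^q(\sigma)}^q .
\end{equation}
This implies \eqref{eq:inc}, because $(s-t)^q\le s^q-t^q$ for $s\ge t\ge0$. Next, by sparseness,
\[
\sum_{Q\subset R}\sigma(Q)\le2\sum_{Q\subset R}\avg{\sigma}_Q|E(Q)|\le2\int_RM(\sigma\chi_R)\le2[\sigma]_{A_\infty}\sigma(R).
\]
So \eqref{eq:car} follows from \eqref{eq:abel}, with $c_Q=\sigma(Q)$ and $h=F^q$, and \eqref{eq:tel}.
\end{proof}

To make the problem symmetric, we set $p_0=p'$ and $\sigma_0=v_{\vec w}$. From now on, $i$ and $j$ run over $\{0,\dots,m\}$ unless stated otherwise. Thus $\sum_i1/p_i=1$ and $\sum_i1/p_i'=m$. Define
\[
a_Q=\prod_i\avg{\sigma_i}_Q^{1/p_i'},\qquad
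\mu_Q=\prod_i\sigma_i(Q)^{1/p_i},\qquad
B_j=\prod_{i\ne j}[\sigma_i]_{A_\infty}^{1/p_i}.
\]
The supremum of $a_Q$ over all cubes is $[\vec w]_{A_{\vec P}}^{1/p}$, and the bracket in \eqref{eq:main} is $B_0+\dots+B_m$.

The next lemma says that $\mu_Q$ satisfies a packing condition when $a_Q$ is nearly constant. For $m=2$ this estimate occurs in \cite[Section 2]{HoL}, where it is derived from Kolmogorov's inequality; compare \cite[Lemma 5.2]{H}. We obtain it from the pigeonhole principle.

\begin{Lemma}\label{lm:pack}
Suppose that $a_Q\le2a_R$ for all $Q,R\in\cQ$. Then
\[
\sum_{Q\subset R}\mu_Q\le C_0\,\mu_R\quad\text{for all }R\in\cQ,
\qquad\text{where }C_0=\sum_j\sum_{k\ge0}2^{(2-k)/p_j}.
\]
\end{Lemma}

\begin{proof}
Sort the cubes $Q\subset R$ into generations $\cG_0=\{R\}$ and $\cG_{k+1}=\{Q:\widehat Q\in\cG_k\}$. The cubes of $\cG_k$ are pairwise disjoint. Let $g_k$ be their total measure, and let $s_k=\sum_{l\ge k}g_l$. Sparseness gives $s_k\le2g_k$. Hence $s_{k+1}=s_k-g_k\le s_k/2$, and so $g_k\le s_k\le2^{1-k}|R|$.

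Every $Q\in\cG_k$ belongs to one of the families
\[
\cG_{k,j}=\{Q\in\cG_k:\avg{\sigma_j}_Q\le2\avg{\sigma_j}_R\},\qquad0\le j\le m,
\]
since otherwise $a_Q>2^ma_R$. The sum of $\sigma_j(Q)$ over $\cG_{k,j}$ is at most $2\avg{\sigma_j}_Rg_k\le2^{2-k}\sigma_j(R)$. For $i\ne j$, the sum of $\sigma_i(Q)$ is at most $\sigma_i(R)$ by disjointness. By H\"older's inequality,
\[
\sum_{Q\in\cG_{k,j}}\mu_Q\le\prod_i\Big(\sum_{Q\in\cG_{k,j}}\sigma_i(Q)\Big)^{1/p_i}\le2^{(2-k)/p_j}\mu_R .
\]
Now sum over $k$ and $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Estimate of the sparse form}

Both upper bounds come from the following inequality.

\begin{Proposition}\label{prop:form}
Let $\cS$ be a finite sparse family, and let $0\le f_i\in L^{p_i}(\sigma_i)$ for $0\le i\le m$. Then
\begin{equation}\label{eq:form}
\int A_{\cS}(f_1\sigma_1,\dots,f_m\sigma_m)\,f_0\sigma_0
\le C_{\vec P}\,[\vec w]_{A_{\vec P}}^{1/p}\Big(\sum_jB_j\Big)\prod_i\|f_i\|_{L^{p_i}(\sigma_i)} .
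\end{equation}
If $f_0=1$ on every cube of $\cS$, then the term $B_0$ may be omitted.
\end{Proposition}

\begin{proof}
The left side equals
\[
\sum_{Q\in\cS}|Q|\prod_i\avg{f_i\sigma_i}_Q=\sum_{Q\in\cS}a_Q\,\mu_Q\prod_i\mathbb E_Q^{\sigma_i}f_i .
\]
As in \cite{LPR,LS}, we split $\cS$ into the families
\[
\cQ_l=\big\{Q\in\cS:2^{-l-1}[\vec w]_{A_{\vec P}}^{1/p}<a_Q\le2^{-l}[\vec w]_{A_{\vec P}}^{1/p}\big\},\qquad l\ge0 .
\]
Since $\sum_l2^{-l}=2$, it suffices to show for each $\cQ=\cQ_l$ that
\begin{equation}\label{eq:slice}
\sum_{Q\in\cQ}\mu_Q\prod_i\mathbb E_Q^{\sigma_i}f_i\le C_{\vec P}\Big(\sum_jB_j\Big)\prod_i\|f_i\|_{L^{p_i}(\sigma_i)} .
\end{equation}

Let $F_i(Q)=\max\{\mathbb E_R^{\sigma_i}f_i:R\in\cQ,\ R\supset Q\}$ and $H=\prod_iF_i$, so that $\Delta H\ge0$. We apply \eqref{eq:abel} together with Lemma~\ref{lm:pack}, and then the product rule
\begin{equation}\label{eq:leibniz}
\prod_ix_i-\prod_iy_i\le\sum_j(x_j-y_j)\prod_{i\ne j}x_i,\qquad0\le y_i\le x_i .
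\end{equation}
This bounds the left side of \eqref{eq:slice} by
\[
\sum_{Q\in\cQ}\mu_QH(Q)\le C_0\sum_{Q\in\cQ}\mu_Q\,\Delta H(Q)
\le C_0\sum_j\sum_{Q\in\cQ}\mu_Q\,\Delta F_j(Q)\prod_{i\ne j}F_i(Q).
\]
By H\"older's inequality, the $j$-th inner sum is at most
\[
\Big(\sum_{Q\in\cQ}\sigma_j(Q)\big(\Delta F_j(Q)\big)^{p_j}\Big)^{1/p_j}
\prod_{i\ne j}\Big(\sum_{Q\in\cQ}\sigma_i(Q)F_i(Q)^{p_i}\Big)^{1/p_i}.
\]
By Lemma~\ref{lm:max}, this is at most $2B_j\prod_ip_i'\|f_i\|_{L^{p_i}(\sigma_i)}$, which proves \eqref{eq:slice}.

If $f_0=1$ on every cube, then $F_0=1$ and $H=F_1\cdots F_m$. We apply \eqref{eq:leibniz} to these $m$ factors only, and the term $j=0$ does not arise.
\end{proof}

Taking the supremum in \eqref{eq:form} over $f_0\ge0$ with $\|f_0\|_{L^{p'}(v_{\vec w})}=1$ gives
\[
\|A_{\cS}(f_1\sigma_1,\dots,f_m\sigma_m)\|_{L^p(v_{\vec w})}
\le C_{\vec P}\,[\vec w]_{A_{\vec P}}^{1/p}\Big(\sum_jB_j\Big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)} .
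\]
By monotone convergence, this holds for infinite sparse families too. Since $\|f_i\|_{L^{p_i}(\sigma_i)}=\|f_i\sigma_i\|_{L^{p_i}(w_i)}$, inequality \eqref{eq:main} follows from \eqref{eq:dom}.

\subsection{Sharpness of the strong type estimate}

Let $T$ be the first $m$-linear Riesz transform, which is a Calder\'on-Zygmund operator \cite{GT}. Its kernel is
\[
K(y_0,\dots,y_m)=\frac{\sum_{i=1}^m(y_0-y_i)_1}{\big(\sum_{i=1}^m|y_0-y_i|^2\big)^{(mn+1)/2}} .
\]
Fix $j\in\{0,\dots,m\}$. We show that no exponent in the product $[\vec w]_{A_{\vec P}}^{1/p}B_j$ can be lowered. For $j=0$ we use the power weights of \cite{LS} (see also \cite{LMS}), and for other $j$ we permute their roles. Below, $0<\varepsilon<1$, and implicit constants do not depend on $\varepsilon$. Let
\[
\sigma_i=|x|^{\varepsilon-n}\quad(i\ne j),\qquad\sigma_j=|x|^b,\quad b=(n-\varepsilon)(mp_j'-1).
\]
Then $\prod_i\sigma_i^{1/p_i'}=1$. Hence the weights $w_i=\sigma_i^{1-p_i}$, $1\le i\le m$, satisfy $v_{\vec w}=\sigma_0$.

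We first estimate the weight constants. For a cube $Q$, put $d_Q=\sup_{x\in Q}|x|$. Then
\begin{equation}\label{eq:power}
\avg{|x|^{\varepsilon-n}}_Q\lesssim\varepsilon^{-1}d_Q^{\varepsilon-n},\qquad\avg{|x|^b}_Q\approx d_Q^b .
\end{equation}
For the first bound, if $\operatorname{diam}Q\le d_Q/2$, then $|x|\ge d_Q/2$ on $Q$. Otherwise $|Q|\gtrsim d_Q^n$, and we integrate over the ball $B(0,d_Q)$. For the second, $|x|\ge d_Q/2$ on the subcube of one quarter the side length at a corner of $Q$ farthest from the origin.

By \eqref{eq:power}, we have $M\sigma_i\lesssim\varepsilon^{-1}\sigma_i$ for $i\ne j$, and $M(\sigma_j\chi_Q)\le d_Q^b\lesssim\avg{\sigma_j}_Q$. Also, the powers of $d_Q$ cancel in the resulting bound for $a_Q$. Therefore
\begin{equation}\label{eq:const}
[\sigma_i]_{A_\infty}\lesssim\varepsilon^{-1}\quad(i\ne j),\qquad
[\sigma_j]_{A_\infty}\lesssim1,\qquad
[\vec w]_{A_{\vec P}}^{1/p}\lesssim\varepsilon^{-(m-1/p_j')} .
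\end{equation}
It follows that
\[
[\vec w]_{A_{\vec P}}^{1/p}B_j\lesssim\varepsilon^{-m},\qquad
[\vec w]_{A_{\vec P}}^{1/p}B_i\lesssim\varepsilon^{-m+1/p_i}\quad(i\ne j).
\]
Suppose that \eqref{eq:main} held with a smaller exponent somewhere in the $j$-th product. All the weight constants are at least $1$, so we may assume that this exponent is still positive. Then \eqref{eq:const} would show that the norm $N_\varepsilon$ of $T$ from $\prod_{i=1}^mL^{p_i}(w_i)$ to $L^p(v_{\vec w})$ is $o(\varepsilon^{-m})$ as $\varepsilon\to0$. It remains to prove that $N_\varepsilon\gtrsim\varepsilon^{-m}$.

Let $V_0=\{x:|x|<1,\ x_1>|x|/2\}$ and $V_i=-V_0$ for $i\ge1$. If $y_i\in V_i$ for all $i$ and $\rho=\max_i|y_i|$, then the numerator of $K$ is at least $\rho/2$, so $K\gtrsim\rho^{-mn}$. Take
\[
f_i=\chi_{V_i}\quad(i\ne j),\qquad f_j=|x|^{(\varepsilon-n)m(p_j'-1)}\chi_{V_j}.
\]
Then $f_i^{p_i}\sigma_i=|x|^{\varepsilon-n}\chi_{V_i}$ for every $i$, so $\prod_i\|f_i\|_{L^{p_i}(\sigma_i)}\approx\varepsilon^{-1}$. Moreover, $f_j\sigma_j=|x|^{(n-\varepsilon)(m-1)}\chi_{V_j}$. We pair $T(f_1\sigma_1,\dots,f_m\sigma_m)$ with $f_0\sigma_0$ and keep only the region where $|y_i|\le|y_j|$ for all $i$. This gives
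\begin{align*}
\varepsilon^{-1}N_\varepsilon
&\gtrsim\int_{V_0\times\dots\times V_m}K(y_0,\dots,y_m)\prod_i(f_i\sigma_i)(y_i)\,dy_0\cdots dy_m\\
&\gtrsim\int_{V_j}|y|^{-mn}\Big(\frac{|y|^\varepsilon}{\varepsilon}\Big)^m|y|^{(n-\varepsilon)(m-1)}\,dy
=\varepsilon^{-m}\int_{V_j}|y|^{\varepsilon-n}\,dy\approx\varepsilon^{-m-1}.
\end{align*}
To justify the first line, restrict the $f_i$ to $|x|>\delta$ and let $\delta\to0$ by monotone convergence. Thus $N_\varepsilon\gtrsim\varepsilon^{-m}$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:weak}}

We combine the last assertion of Proposition~\ref{prop:form} with a standard level set argument, as in \cite[Section 4]{LS}. By \eqref{eq:dom} and monotone convergence, it is enough to consider $u=A_{\cS}(f_1\sigma_1,\dots,f_m\sigma_m)$ with $\cS$ finite and $0\le f_i\in L^{p_i}(\sigma_i)$. Put
\[
N=\|u\|_{L^{p,\infty}(v_{\vec w})},\qquad
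L=[\vec w]_{A_{\vec P}}^{1/p}\Big(\sum_{j=1}^mB_j\Big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)} .
\]
Then $N<\infty$ because $\cS$ is finite, and we have to show that $N\lesssim L$.

For $t>0$, let $\Omega_t=\{u>t\}$ and $\cS_t=\{Q\in\cS:Q\subset\Omega_t\}$. The cubes of $\cS\setminus\cS_t$ that contain a given point $x$ are nested. If there are any, the smallest contains a point $y\notin\Omega_t$, so together they contribute at most $u(y)\le t$ to $u(x)$. Hence $A_{\cS_t}(f_1\sigma_1,\dots,f_m\sigma_m)>t$ on $\Omega_{2t}$.

The function $f_0=\chi_{\Omega_t}$ equals $1$ on every cube of $\cS_t$, so Proposition~\ref{prop:form} gives
\[
t\,v_{\vec w}(\Omega_{2t})\le\int_{\Omega_t}A_{\cS_t}(f_1\sigma_1,\dots,f_m\sigma_m)\,v_{\vec w}
\le C_{\vec P}L\,v_{\vec w}(\Omega_t)^{1/p'}\le C_{\vec P}L\,(N/t)^{p-1}.
\]
Multiplying by $t^{p-1}$ and taking the supremum over $t$, we obtain $2^{-p}N^p\le C_{\vec P}LN^{p-1}$. Thus $N\le2^pC_{\vec P}L$.\qed

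\end{document}
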